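\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\stex}{\mathcal{X}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\haus}{\mathcal{H}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Multifractal bounds on a line]{Multifractal bounds for quasiconformal stretching and rotation on a line}
\author{Claude}
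\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the complex stretching exponents of a planar $k$-quasiconformal mapping on a line, outside an exceptional set of any prescribed dimension $s\in[0,1]$. At $\haus^s$-almost every point they lie in the convex hull of the values $(1+\lambda\sqrt{1-s})^2/(1-\lambda^2)$, $|\lambda|\le k$, and for $s>0$ one may replace $k$ here by a smaller number. The case $s=1$ strictly improves a theorem of Hirviniemi, Prause and Saksman. As $k\to0$ and $s\to1$ we identify the optimal convex region asymptotically. We also show that the largest almost everywhere rate of rotation has order $\sqrt K$ as $K\to\infty$, and we obtain dimension distortion bounds for arbitrary subsets of a line.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let $\phi:\C\to\C$ be $K$-quasiconformal and put $k=(K-1)/(K+1)$. We also call such a map $k$-quasiconformal. Its local geometry at a point $z$ is recorded by the set $\stex_\phi(z)$ of \emph{complex stretching exponents}, the limit points of
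\[
\frac{\log(\phi(z+t)-\phi(z))}{\log t}\qquad\text{as } t\to0+.
\]
An exponent $\alpha(1+i\gamma)$ corresponds to stretching with power $\alpha>0$ and rotation at rate $\gamma$. Astala, Iwaniec, Prause and Saksman \cite{AIPS} proved that outside a set of zero Hausdorff measure $\haus^s$ all exponents lie in the closed disk with diameter
\begin{equation}\label{eq:aips}
\left[\frac{1-k+ks}{1+k},\ \frac{1+k-ks}{1-k}\right],
\end{equation}
and that this is optimal in the plane.

On a line more is true. Hirviniemi, Prause and Saksman \cite[Theorem 1]{HPS} showed that
\begin{equation}\label{eq:hps}
\stex_\phi(x)\subset\overline B\Big(\frac1{1-k^4},\frac{k^2}{1-k^4}\Big)\qquad\text{for Lebesgue almost every }x\in\R,
\end{equation}
and they asked what holds outside sets of dimension $s\in(0,1)$. Our main result covers this whole range and also shrinks the disk \eqref{eq:hps}. Throughout the paper we write
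\[
\ell=\sqrt{1-s},\qquad P_s(\lambda)=\frac{(1+\ell\lambda)^2}{1-\lambda^2},\qquad
\RR(s,k)=\conv\{P_s(\lambda):|\lambda|\le k\}.
\]
We denote by $\Sigma^2$ the maximal asymptotic variance of the Beurling transform, see \eqref{eq:sigma}. By \cite{AIPP} and \cite{Hed}, $0.879<\Sigma^2<1$.

\begin{theorem}\label{th:main}
Let $0<k<1$ and $0\le s\le1$. Every $k$-quasiconformal mapping $\phi:\C\to\C$ satisfies
\[
\stex_\phi(x)\subset\RR(s,k)\qquad\text{for $\haus^s$-almost every }x\in\R.
\]
If $s>0$, the same holds with $\RR(s,k')$ for some $k'=k'(s,k)<k$. For $s=1$ one can take $k'=\sqrt q$, that is, almost everywhere
\begin{equation}\label{eq:q}
\stex_\phi(x)\subset\overline B\Big(\frac1{1-q^2},\frac q{1-q^2}\Big),\qquad\text{where }\ q=k^2\,\frac{\Sigma^2+k}{1+\Sigma^2k}<k^2.
\end{equation}
\end{theorem}

The set $\RR(1,k)$ is the disk \eqref{eq:hps}. The set $\RR(0,k)$ is the disk with diameter $[1/K,K]$, which is optimal because of the maps $z|z|^{\tau-1}$. In between, $\RR(s,k)$ is contained in the disk \eqref{eq:aips}, and for small $k$ its size is comparable to $k\sqrt{1-s}+k^2$.

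The next result shows that these regions have the correct shape in the limit. Let $\YY(s,k)$ be the smallest closed convex set which, for every $k$-quasiconformal $\phi$, contains $\stex_\phi(x)$ at $\haus^s$-almost every $x\in\R$.

\begin{theorem}\label{th:sharp}
For each $0<\varepsilon<\Sigma$ there is $\delta>0$ such that
\[
\RR\big(s,(\Sigma-\varepsilon)k\big)\subset\YY(s,k)\subset\RR\big(s,(\Sigma+\varepsilon)k\big)
\]
whenever $0<k<\delta$ and $1-\delta<s\le1$.
\end{theorem}

No relation between $k$ and $1-s$ is assumed here. Together with an example for large $K$, the two theorems determine the almost everywhere rate of rotation up to an absolute factor.

\begin{corollary}\label{co:rot}
Let $\Gamma(k)$ be the least number such that every $k$-quasiconformal $\phi$ satisfies
\[
\limsup_{t\to0+}\Big|\frac{\arg(\phi(x+t)-\phi(x))}{\log|\phi(x+t)-\phi(x)|}\Big|\le\Gamma(k)
\]
for almost every $x\in\R$. There is an absolute constant $c>0$ such that
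\[
\frac{c\,k^2}{\sqrt{1-k^4}}\le\Gamma(k)\le\frac q{\sqrt{1-q^2}}<\frac{k^2}{\sqrt{1-k^4}},\qquad 0<k<1.
\]
Moreover, $\Gamma(k)=(\Sigma^2+o(1))k^2$ as $k\to0$.
\end{corollary}

Theorem \ref{th:main} also controls the distortion of Hausdorff dimension. Put
\[
a_k=\frac{1-k^2}{1+k^2}.
\]

\begin{theorem}\label{th:dim}
If $\phi:\C\to\C$ is $k$-quasiconformal and $A\subset\R$ has dimension $s$, then
\[
\frac{(1-k^2)s}{(1+k\sqrt{1-s})^2}\le\dim\phi(A)\le
\begin{cases}
\dfrac{(1-k^2)s}{(1-k\sqrt{1-s})^2},& s\le a_k^2,\\[3mm]
\dfrac{2s}{s+a_k},& s\ge a_k^2.
\end{cases}
\]
\end{theorem}

For $s=1$ these are the bounds $1-k^2$ of \cite{HPS} and $1+k^2$ of Smirnov \cite{Smi}. The lower bound and the first upper bound were proved by Prause and Smirnov \cite{PrSm} under the hypothesis $\phi(\R)=\R$. Without that hypothesis, weaker estimates for $s<1$ are due to Nissinen and Prause \cite{NP}.

As in \cite{Astala,AIPS,PrSm,HPS}, we embed $\phi$ in a holomorphic motion and study averaged exponents as holomorphic functions of the parameter. In \cite{HPS} these functions are constrained by the dimension of quasicircles. We use instead the area of the image of a thin strip, which we estimate by computing the norm of the Beurling transform on $L^2(|\Im z|^{-a})$. The resulting extremal problem for holomorphic functions can be solved exactly for every $s$. The statements involving $\Sigma$ rely in addition on \cite{Ivrii} and \cite{AIPP}. It was already remarked in \cite[Section 4]{HPS} that \cite{Ivrii} and \cite{Hed} allow some improvement of \eqref{eq:hps}, and \eqref{eq:q} makes that remark explicit.

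\section{Prerequisites}\label{se:prereq}

We refer to \cite{AIM} for H\"older continuity, quasisymmetry, principal solutions and holomorphic dependence on the Beltrami coefficient. We write $z=x+iy$, and $\HH$ is the upper half-plane. The Beurling transform $S$ is the singular integral with Fourier multiplier $(\xi-i\eta)/(\xi+i\eta)$.

\subsection*{Averaged exponents}
For $\|\mu\|=\|\mu\|_\infty<1$ let $f^\mu$ be the quasiconformal map with Beltrami coefficient $\mu$ that fixes $0$ and $1$. Put $\mu^*(z)=\overline{\mu(\bar z)}$. For $x\in\R$ and $t>0$ let
\[
\Lambda_\mu(x,t)=\log\frac{f^\mu(x+t)-f^\mu(x)}t,
\]
with the branch that is holomorphic in $\mu$ and vanishes at $\mu=0$. This branch is continuous in $(x,t)$. If $\|\mu\|\le\rho<1$, then
\begin{align}
|\Lambda_\mu(x,t)|&\le C(\rho)\log(1/t),&& x\in[0,1],\ t\le1/2,\label{eq:bdd}\\
|\Lambda_\mu(x,t)-\Lambda_\mu(x',t')|&\le C(\rho),&& |x-x'|\le t,\ t/2\le t'\le t.\label{eq:qs}
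\end{align}
For the real parts these bounds follow from H\"older continuity and quasisymmetry. The Borel--Carath\'eodory inequality on the complex line through $\mu$ then gives them in full.

Let $\mathcal D_n$ be the family of dyadic subintervals of $[0,1)$ of length $2^{-n}$. For $I=[x,x+t)\in\mathcal D_n$, $n\ge1$, put
\[
\Delta_If=f(x+t)-f(x),\qquad \tau_I(\mu)=1+\frac{\Lambda_\mu(x,t)}{\log t}.
\]
By \eqref{eq:qs}, for $x\in[0,1)$ the set $\stex_{f^\mu}(x)$ consists of the limit points of $\tau_I(\mu)$ as $I\ni x$ shrinks.

Consider nonempty families $\mathcal I_j\subset\mathcal D_{n_j}$ with $n_j\to\infty$ and $\liminf_j n_j^{-1}\log_2\#\mathcal I_j\ge s$. We let $\TT_s$ be the class of all functions
\[
T(\mu)=\lim_j\frac1{\#\mathcal I_j}\sum_{I\in\mathcal I_j}\tau_I(\mu),\qquad\|\mu\|<1,
\]
that arise in this way, the limit being taken along a free ultrafilter. By \eqref{eq:bdd} and Montel's theorem, $T$ is holomorphic on each finite-dimensional slice of the unit ball, and
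\begin{equation}\label{eq:taylor}
T(\mu)=1+L(\mu)+Q(\mu,\mu)+O(\|\mu\|^3),\qquad\|\mu\|\le1/2.
\end{equation}
Here $L$ is linear, $Q$ is symmetric and bilinear, and the implied constant is absolute. Also $T(\mu^*)=\overline{T(\mu)}$.

Let $t\in\C$, $\beta\in\R$ and $T\in\TT_s$. The inequality of arithmetic and geometric means, applied on $\mathcal I_j$, gives the implication
\begin{equation}\label{eq:jensen}
\sum_{I\in\mathcal D_n}2^{-n\Re(t\tau_I(\mu))}=O(2^{-n\beta})
\quad\Longrightarrow\quad \Re(tT(\mu))\ge s+\beta.
\end{equation}
For real $t$ the terms of the sum are $|\Delta_If^\mu|^t$. This use of convexity goes back to \cite{Astala}.

\subsection*{Asymptotic variance}
Following \cite{McM,AIPP}, define
\begin{equation}\label{eq:sigma}
\sigma^2(g)=\limsup_{R\to1+}\frac{1}{2\pi|\log(R-1)|}\int_{|z|=R}|g|^2\,|dz|,\qquad
\Sigma^2=\sup_{|\nu|\le\chi_\D}\sigma^2(S\nu).
\end{equation}
We use three known results. None of them is needed for the first two assertions of Theorem \ref{th:main} or for Theorem \ref{th:dim}.
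\begin{itemize}
\item[(A)] (Ivrii \cite{Ivrii}.) The supremum $D(k)$ of the upper Minkowski dimensions of $k$-quasicircles is $1+\Sigma^2k^2+o(k^2)$ as $k\to0$.
\item[(B)] (Becker--Pommerenke \cite{BP}; see \cite{Ivrii} for this form.) There is an absolute constant $C_0$ such that if a quasiconformal map $f$ of $\C$ is conformal in $\HH$, then for each $t\in\C$ we have $\int_0^1|f'(x+ir)^t|\,dx=O(r^{-C_0|t|^2})$ as $r\to0$.
\item[(C)] (Astala--Ivrii--Per\"al\"a--Prause \cite{AIPP}.) The supremum in \eqref{eq:sigma} is unchanged if it is restricted to Beltrami coefficients $\nu$ that are invariant near the unit circle under $z\mapsto z^d$ for some $d\ge2$.
\end{itemize}

\section{Proofs of Theorems \ref{th:main} and \ref{th:dim}}\label{se:proofs}

We start with the extremal problem that produces $\RR(s,k)$. Let $H(\lambda)=(1+\lambda)/(1-\lambda)$. The following identities are checked directly:
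\begin{gather}
2P_s(\lambda)-s=\tfrac12(1+\ell)^2H(\lambda)+\tfrac12(1-\ell)^2H(-\lambda),\label{eq:id1}\\
\Re H(\lambda)=\frac{a_{|\lambda|}}{1-2\Re\lambda/(1+|\lambda|^2)},\label{eq:id2}\\
\frac{(1+\ell)^2}{2(1+u)}+\frac{(1-\ell)^2}{2(1-u)}=1+\frac{(u-\ell)^2}{1-u^2},\qquad -1<u<1.\label{eq:id3}
\end{gather}

\begin{lemma}\label{le:holo}
Let $0\le s\le1$ and $0<k<1$. Suppose that $h$ is holomorphic in $\D$, that $h(0)=1$, and that
\[
2\Re h(\lambda)-s>a_{|\lambda|}\qquad\text{for }0<|\lambda|<1.
\]
Then $h(k)\in\RR(s,k)$. If $s>0$, then $h(k)$ is an interior point of $\RR(s,k)$.
\end{lemma}

\begin{proof}
For $s=0$ this is the Schwarz lemma for functions with positive real part. For $s=1$ we argue as in \cite{HPS}. The hypothesis gives $\Re h\ge1-|\lambda|^2$, so $h'(0)=0$. Since $1-1/h$ maps $\D$ into $\D$, we get $|1-1/h(k)|\le k^2$. Equality would force $h(\lambda)=1/(1-\omega\lambda^2)$ with $|\omega|=1$, and this function violates the strict hypothesis where $\omega\lambda^2<0$.

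Now let $0<\ell<1$. By the Herglotz formula,
\[
2h(\lambda)-s=\int H(\lambda e^{i\theta})\,d\nu(\theta)
\]
for a positive measure $\nu$ of mass $1+\ell^2$. By \eqref{eq:id2}, the hypothesis says that
\begin{equation}\label{eq:klein}
\int\frac{d\nu}{E}>1\quad\text{for every positive nonconstant }E=1+X_1\cos\theta+X_2\sin\theta.
\end{equation}
Fix $t\in\C\setminus\{0\}$ and put
\[
\psi(\theta)=\Re\big(tH(ke^{i\theta})\big),\qquad
F(\theta)=\tfrac12(1+\ell)^2\psi(\theta)+\tfrac12(1-\ell)^2\psi(\theta+\pi).
\]
In view of \eqref{eq:id1} it suffices to prove $\int\psi\,d\nu>\min F$.

We need two properties of $\psi$. First, $\psi=A/B$ with real trigonometric polynomials $A$ and $B>0$ of degree at most one. Second, since $H(ke^{i\theta})$ is a regular parametrization of a circle, $\psi$ has exactly two critical points, and its values there differ. These properties and \eqref{eq:klein} are unaffected by a translation of $\theta$. We may therefore assume that $F$ attains its minimum at $0$.

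We have $0\le F(\pi)-F(0)=2\ell(\psi(\pi)-\psi(0))$. In case of equality, $F'(0)=F'(\pi)=0$ and hence $\psi'(0)=\psi'(\pi)=0$, contrary to the second property. So $\psi(\pi)>\psi(0)$, and there are $m>0$ and $c,X\in\R$ with
\[
\psi(0)+c=\frac m{1+\ell},\qquad\psi(\pi)+c=\frac m{1-\ell},\qquad\psi'(0)=-\frac{mX}{(1+\ell)^2}.
\]
The equation $F'(0)=0$ gives $\psi'(\pi)=mX/(1-\ell)^2$. Put $u=\ell\cos\theta+X\sin\theta$ and $E=1+u$. Then $\psi+c$ and $m/E$ agree to first order at $0$ and at $\pi$. Thus $B((\psi+c)E-m)$, a trigonometric polynomial of degree at most two, has double zeros at both points. It follows that
\begin{equation}\label{eq:cert}
(\psi+c)E=m+\beta\,\frac{\sin^2\theta}{B}\qquad\text{for some }\beta\in\R.
\end{equation}

We claim that $\beta\ge0$. Wherever $|u(\theta)|<1$, the identities \eqref{eq:cert} and \eqref{eq:id3} give
\[
0\le F(\theta)-F(0)=m\,\frac{(u-\ell)^2}{1-u^2}+\beta\,G(\theta)\sin^2\theta
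\]
with $G$ positive and continuous. If $X\ne0$, the equation $u(\theta)=\ell$ has a solution with $\sin\theta\ne0$, and the claim follows. If $X=0$, then $(u-\ell)^2=O(\theta^4)$, and the claim follows by letting $\theta\to0$.

Now \eqref{eq:cert} shows that $E$ has no zeros. Hence $E>0$ and $\psi+c\ge m/E$. By \eqref{eq:klein},
\[
\int\psi\,d\nu>m-c(1+\ell^2)=F(0).\qedhere
\]
\end{proof}

The hypothesis of Lemma \ref{le:holo} will come from the following estimate.

\begin{proposition}\label{pr:area}
For every $0<k<1$ there is $a=a(k)\in(a_k,1)$ such that each $k$-quasiconformal map $f:\C\to\C$ satisfies
\[
\int_{B(0,2)}|Df|^2|y|^{-a}\,dA<\infty
\qquad\text{and}\qquad
\sum_{I\in\mathcal D_n}|\Delta_If|^2=O(2^{-na}).
\]
\end{proposition}

We obtain it by inverting the Beltrami operator on a weighted space, a strategy familiar from \cite{AIS}. For $0<a<1$ let $L^2_a=L^2(\C,|y|^{-a}dA)$, with norm $\|\cdot\|_a$. The weight belongs to the Muckenhoupt class $A_2$, so $S$ is bounded on $L^2_a$. Put
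\[
\kappa=\sqrt{\frac{1-a}{1+a}},
\]
so that $\kappa=k$ when $a=a_k$. The next lemma identifies $S$ with a weighted shift. The substitution in its proof is the classical one between the line and circle models of the complementary series of $SL_2(\R)$. For exact results with radial power weights, see \cite{Hed08}.

\begin{lemma}\label{le:shift}
There is an orthogonal decomposition $L^2_a=\bigoplus_{n\in\Z}V_n$ such that $SV_n=V_{n-1}$ and
\[
\|Sg\|_a^2=\frac{2n-1+a}{2n-1-a}\,\|g\|_a^2,\qquad g\in V_n.
\]
In particular $\|S\|=1/\kappa$, and $\|Sg\|_a^2\le\frac{3+a}{3-a}\|g\|_a^2$ for $g\perp V_1$.
\end{lemma}

\begin{proof}
The functions $g$ with $\hat g\in C_c^\infty(\{\xi\ne0\})$ are dense in $L^2_a$. The Fourier transform of $|y|^{-a}$ is a positive multiple of $|\eta|^{a-1}$, so for such $g$
\[
\|g\|_a^2=c_a\iiint\hat g(\xi,\eta)\overline{\hat g(\xi,\eta')}\,|\eta-\eta'|^{a-1}\,d\eta\,d\eta'\,d\xi.
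\]
Substitute $\eta=\xi\tan(\theta/2)$ with $|\theta|<\pi$, and write
\[
h(\xi,\theta)=\hat g(\xi,\eta)\,(\cos(\theta/2))^{-1-a}=\sum_nh_n(\xi)e^{in\theta}.
\]
The kernel becomes a constant multiple of $|\xi|^{1+a}|\sin\frac{\theta-\theta'}2|^{a-1}$. Therefore
\[
\|g\|_a^2=c_a'\sum_n\omega_n\int|h_n(\xi)|^2|\xi|^{1+a}d\xi,\qquad
\omega_n=\int_0^{2\pi}\Big(\sin\frac\theta2\Big)^{a-1}\cos n\theta\,d\theta.
\]
Integrating the derivative of $(\sin\frac\theta2)^a\cos(n-\frac12)\theta$ over $[0,2\pi]$ gives
\[
(2n-1-a)\,\omega_{n-1}=(2n-1+a)\,\omega_n.
\]
In particular $0<\omega_n\le\omega_0$. As $h$ ranges over all of $C_c^\infty((\R\setminus\{0\})\times(-\pi,\pi))$, the map $g\mapsto(h_n)$ extends to a unitary map of $L^2_a$ onto the corresponding weighted direct sum. Let $V_n$ be the preimage of the $n$th summand. In the new variables the multiplier of $S$ is $e^{-i\theta}$, and the lemma follows.
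\end{proof}

Lemma \ref{le:shift} already yields every exponent $a<a_k$ in Proposition \ref{pr:area}. To get past $a_k$ we show that functions in $V_1$ cannot come close to solving a Beltrami equation with $\|\mu\|\le\kappa$. This obstruction is in the spirit of Hedenmalm's proof \cite{Hed} that $\Sigma^2<1$.

\begin{lemma}\label{le:gap}
We have $\big\||W|-\kappa|SW|\big\|_a\ge c\,\|SW\|_a$ for all $W\in V_1$, where $c>0$ is uniform for $a$ in compact subsets of $(0,1)$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R\setminus\{0\})$ and define $U,W\in L^2(\C)$ by
\[
\hat U=\chi(\xi)(\xi^2+\eta^2)^{-(1+a)/2},\qquad \hat W=\frac{\xi+i\eta}{\xi-i\eta}\,\hat U.
\]
The associated functions $h$ have the form $h_0(\xi)$ and $h_0(\xi)e^{i\theta}$. Cutting them off near $\theta=\pm\pi$ gives approximations that converge both in $L^2$ and in $L^2_a$. Hence $W\in V_1$ and $SW=U$. Such $W$ are dense in $V_1$, so it is enough to treat them.

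The function $U$ is even in $y$, and differentiation of $\hat U$ in $\eta$ gives
\[
y\Delta U+(1-a)U_y=0,\qquad(1+a)W=4iyU_{\bar z}-(1-a)U.
\]
Put $v=|y|^{(1-a)/2}U$ and $b=\sqrt{1-a^2}=(1+a)\kappa$. Off the real axis these equations read
\begin{equation}\label{eq:eigen}
16y^2v_{z\bar z}=-b^2v
\end{equation}
and $(1+a)W=4iy|y|^{(a-1)/2}v_{\bar z}$. By evenness, $v_{\bar z}(\bar z)=v_z(z)$. The assertion is thus equivalent to
\begin{equation}\label{eq:defect}
\int_\HH|v|^2\frac{dA}y\le C\int_\HH e(v)\frac{dA}y,\qquad
e(v)=(4y|v_z|-b|v|)^2+(4y|v_{\bar z}|-b|v|)^2.
\end{equation}
The left side equals $\frac12\|U\|_a^2$ and is finite.

We first show that no solution of \eqref{eq:eigen} satisfies $v\ne0$ and $e(v)=0$ on a nonempty open subset of $\HH$. Suppose one does, and let $w=|v|^2$. Then
\[
(v_z\bar v)_{\bar z}=v_{z\bar z}\bar v+|v_z|^2=0,\qquad
w_{z\bar z}=2\Re(v_{z\bar z}\bar v)+|v_z|^2+|v_{\bar z}|^2=0.
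\]
Since $|v_z\bar v|=bw/(4y)$, the first identity makes $\log(w/y)$ harmonic. The second then gives $|\nabla w|^2/w^2=-\Delta\log w=1/y^2$. On the other hand, $|\nabla w|\le2|v|(|v_z|+|v_{\bar z}|)=bw/y$. This is impossible, as $b<1$.

Let $R=[0,1]\times[1,2]$ and $R'=(-1,2)\times(\frac12,3)$. For each $\varepsilon>0$ there is $C$ such that all solutions of \eqref{eq:eigen} in $R'$, with $b$ in a given compact subset of $(0,1)$, satisfy
\begin{equation}\label{eq:local}
\int_R|v|^2\frac{dA}y\le\varepsilon\int_{R'}|v|^2\frac{dA}y+C\int_Re(v)\frac{dA}y.
\end{equation}
Otherwise there is a sequence of solutions for which the first integral is $1$, the second is at most $1/\varepsilon$, and the third tends to $0$. By interior elliptic estimates a subsequence converges in $C^2(R)$, and we may assume that the parameters $b$ converge too. The limit contradicts the previous paragraph.

Inequality \eqref{eq:local} is invariant under the maps $z\mapsto2^j(z+m)$ with $j,m\in\Z$. The images of $R$ tile $\HH$, and those of $R'$ have bounded overlap. Summing, with $\varepsilon$ small, we obtain \eqref{eq:defect}.
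\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:area}]
We claim that there are $a\in(a_k,1)$ and $C$ such that
\begin{equation}\label{eq:below}
\|g\|_a\le C\|g-\mu Sg\|_a\qquad\text{for all } g\in L^2_a,\ \|\mu\|\le k.
\end{equation}
If not, then along a sequence $a\downarrow a_k$ we find $g$ and $\mu$ with $\|g\|_a=1$ and $\|g-\mu Sg\|_a\to0$. Then $\kappa\to k$ and $\|Sg\|_a\ge1/\kappa-o(1)$. By Lemma \ref{le:shift}, the projection $W$ of $g$ onto $V_1$ satisfies $\|g-W\|_a\to0$.

The functions $F=|W|$ and $G=\kappa|SW|$ have the same norm, which tends to $1$, and $\|(F-G)_+\|_a\to0$. Integrating with the weight $|y|^{-a}$, we get
\[
\|F-G\|_a^2\le\int|F^2-G^2|=2\int(F^2-G^2)_+\le4\|F\|_a\|(F-G)_+\|_a\to0.
\]
This contradicts Lemma \ref{le:gap} and proves \eqref{eq:below}. By the method of continuity, $\mathrm{Id}-\mu S$ is invertible on $L^2_a$ whenever $\|\mu\|\le k$.

Let $\mu$ be the Beltrami coefficient of $f$ multiplied by $\chi_{B(0,3)}$, and let $f_0$ be the corresponding principal solution. As $a<1$, we have $\mu\in L^2_a$. The solution $g\in L^2_a$ of $g-\mu Sg=\mu$ has compact support, so it lies in $L^2(\C)$. By uniqueness in $L^2(\C)$, we have $\bar\partial f_0=g$ and $\partial f_0=1+Sg$. Since $f\circ f_0^{-1}$ is conformal on $f_0(B(0,3))$, the first assertion follows.

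By quasisymmetry, $|\Delta_If|^2$ is comparable to the area of the image of the open disk with diameter $I$. For $I\in\mathcal D_n$ these disks are disjoint and lie in $B(0,2)\cap\{|y|<2^{-n}\}$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
It suffices to consider $\phi=f^{k\mu}$ with $\|\mu\|\le1$, and points $x\in[0,1)$. We first establish the following principle.
\begin{itemize}
\item[$(*)$] If a compact convex set $Y$ contains $T(k\mu)$ for all $T\in\TT_s$, then $\stex_\phi(x)\subset Y$ for $\haus^s$-almost every $x\in[0,1)$.
\end{itemize}
Let $E$ be an open half-plane whose closure misses $Y$, and let $\mathcal I_n=\{I\in\mathcal D_n:\tau_I(k\mu)\in E\}$. If $\limsup n^{-1}\log_2\#\mathcal I_n\ge s$, then a subsequence defines some $T\in\TT_s$ with $T(k\mu)\in\overline E$, which is impossible. Hence $\sum_n2^{-ns}\#\mathcal I_n<\infty$. So $\haus^s$-almost every $x$ lies in only finitely many of these intervals, and then $\stex_\phi(x)\cap E=\emptyset$. Countably many such half-planes cover $\C\setminus Y$, and $(*)$ follows.

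Let $T\in\TT_s$ and $h(\lambda)=T(\lambda\mu)$. Proposition \ref{pr:area} and \eqref{eq:jensen} give
\[
h(0)=1,\qquad 2\Re h(\lambda)-s\ge a(|\lambda|)\quad\text{for }0<|\lambda|<1.
\]
The holomorphic functions with these two properties form a compact family that depends only on $s$. Since $a(r)>a_r$, Lemma \ref{le:holo} shows that their values at $k$ lie in $\RR(s,k)$. If $s>0$, these values form a compact subset of the interior of $\RR(s,k)$. They then lie in $\RR(s,k')$ for some $k'<k$, because the support function of $\RR(s,k')$ converges uniformly to that of $\RR(s,k)$ as $k'\to k$. By $(*)$, this proves the first two assertions.

We turn to \eqref{eq:q}. For $f=f^{\lambda\mu}$, the images of the disks with diameters $I\in\mathcal D_n$ contain disjoint disks centered on $f([0,1])$, with radii comparable to $|\Delta_If|$. Hence $\sum_{I\in\mathcal D_n}|\Delta_If|^t=O(1)$ for every $t>D(|\lambda|)$, and \eqref{eq:jensen} gives $\Re T(\lambda\mu)\ge s/D(|\lambda|)$. Average this over $\pm\lambda$, where $|\lambda|=r$ and $\lambda^2Q(\mu,\mu)\le0$. By \eqref{eq:taylor},
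\[
|Q(\mu,\mu)|\le r^{-2}\big(1-s/D(r)\big)+O(r).
\]
With (A) we conclude that, uniformly for $T\in\TT_s$ and $\|\mu\|\le1$,
\begin{equation}\label{eq:Q}
|Q(\mu,\mu)|\le\Sigma^2+o(1)\qquad\text{as }s\to1,
\end{equation}
and that $|Q(\mu,\mu)|\le\Sigma^2$ when $s=1$. In the latter case, the proof of Lemma \ref{le:holo} shows that $(1-1/h(\lambda))/\lambda^2$ is holomorphic and bounded by $1$. Its value at $0$ is $Q(\mu,\mu)$. The Schwarz--Pick lemma gives $|1-1/h(k)|\le q$, and \eqref{eq:q} follows from $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dim}]
Let $\alpha_-(s)$ and $\alpha_+(s)$ be the minimum and maximum of the real part on $\RR(s,k)$. The Taylor coefficients of $P_s$ are nonnegative, so $\alpha_+(s)=P_s(k)$. By \eqref{eq:id1}--\eqref{eq:id3},
\[
2\Re P_s(ke^{i\theta})-s=a_k\Big(1+\frac{(u-\ell)^2}{1-u^2}\Big),\qquad u=-\frac{2k\cos\theta}{1+k^2}.
\]
The right side decreases in $u$ for $u<\ell$, and the value $u=\ell$ occurs exactly when $s\ge a_k^2$. Thus $\alpha_-(s)=(s+a_k)/2$ for $s\ge a_k^2$, and $\alpha_-(s)=P_s(-k)$ otherwise. These formulas show that $s/\alpha_-(s)$ is increasing. We have to prove that $s/\alpha_+(s)\le\dim\phi(A)\le s/\alpha_-(s)$.

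Let $E_\sigma=\{x\in\R:\stex_\phi(x)\not\subset\RR(\sigma,k)\}$. By Theorem \ref{th:main}, $\dim E_\sigma\le\sigma$ and $E_0=\emptyset$. For each $\varepsilon>0$, the set $\R\setminus E_\sigma$ is a countable union of sets on which
\[
|x-x'|^{\alpha_+(\sigma)+\varepsilon}\le|\phi(x)-\phi(x')|\le|x-x'|^{\alpha_-(\sigma)-\varepsilon}.
\]
Consequently
\[
\frac{\dim F}{\alpha_+(\sigma)}\le\dim\phi(F)\le\frac{\dim F}{\alpha_-(\sigma)}\qquad\text{for }F\subset\R\setminus E_\sigma.
\]
This settles the case $s=0$. For $s>0$, the lower bound follows by taking $F=A\setminus E_\sigma$ and letting $\sigma\uparrow s$. For the upper bound, take a partition $0=\sigma_0<\dots<\sigma_m=s$. The sets $A\setminus E_s$ and $E_{\sigma_{j+1}}\setminus E_{\sigma_j}$ cover $A$. Their images have dimension at most $s/\alpha_-(s)$ and $\sigma_{j+1}/\alpha_-(\sigma_j)$, respectively. Now let the mesh of the partition tend to zero.
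\end{proof}

\section{Proofs of Theorem \ref{th:sharp} and Corollary \ref{co:rot}}\label{se:sharp}

We first record how fast $\RR(s,k)$ grows with $k$. For $|t|=1$ let
\[
M_k(t)=\max_{|\lambda|\le k}\Re\big(t(P_s(\lambda)-1)\big).
\]
The function $M_k(t)-t(P_s-1)$ has positive real part in $|\lambda|<k$, and
\[
P_s(\lambda)=1+2\ell\lambda+(1+\ell^2)\lambda^2+O(|\lambda|^3).
\]
Carath\'eodory's coefficient inequality gives $M_k(t)\ge\max(\ell k,k^2/2)$. Harnack's inequality then yields
\begin{equation}\label{eq:grow}
M_k(t)-M_{\rho k}(t)\ge\tfrac16(1-\rho)(\ell k+k^2),\qquad0<\rho<1.
\end{equation}
So in Theorem \ref{th:sharp} any error of size $o(\ell k+k^2)$ can be absorbed in $\varepsilon$.

\begin{proof}[Proof of the second inclusion in Theorem \ref{th:sharp}]
Let $T\in\TT_s$, with expansion \eqref{eq:taylor}. Suppose first that $\|\mu\|<1$ and that $\mu$ vanishes in $\HH$. Then
\[
\Lambda_\mu(x,r)=\log(f^\mu)'(x'+ir)+O(1),\qquad x\le x'\le x+r.
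\]
For the real parts this follows from Koebe's theorem and quasisymmetry, and the full estimate follows as in \eqref{eq:qs}. Now (B) and \eqref{eq:jensen} give
\[
\ell^2+\Re\big(t(T(\mu)-1)\big)+C_0|t|^2\ge0\qquad\text{for all }t\in\C.
\]
Hence $|T(\mu)-1|\le C\ell$. By symmetry the same holds if $\mu$ vanishes in the lower half-plane. By Cauchy's estimates and polarization, $L(\mu)$ and $Q(\mu,\mu')$ are $O(\ell)$ whenever $\mu$ and $\mu'$ have norm at most one and are supported in the same half-plane.

Now let $\|\mu\|\le1$ be arbitrary, and split it as $\mu_1+\mu_2$ according to the two half-planes. Put $c_1=L(\mu)$ and $c_2=Q(\mu,\mu)$. Then $c_1=O(\ell)$. By \eqref{eq:Q}, as $s\to1$ we have $|c_2|\le\Sigma^2+o(1)$ and
\[
Q(\mu,\mu^*)=\frac12\sum_{j=1}^2Q(\mu_j+\mu_j^*,\mu_j+\mu_j^*)+O(\ell)\le\Sigma^2+o(1).
\]

Next we use symmetric coefficients, as in \cite{Pr07,PrSm,Smi}. For small $\lambda$, the normalized map $f$ with coefficient $\lambda\mu+\bar\lambda\mu^*$ is increasing on $\R$, so $\sum_{I\in\mathcal D_n}|\Delta_If|=1$. By \eqref{eq:jensen}, $T(\lambda\mu+\bar\lambda\mu^*)\ge s$. Put $\sigma=\Sigma+\varepsilon/2$. Expanding, we find for $s$ close to $1$ that
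\begin{equation}\label{eq:quad}
\ell^2+2\Re(c_1\lambda+c_2\lambda^2)+2\sigma^2|\lambda|^2\ge0
\end{equation}
whenever $|\lambda|\le\lambda_0(\varepsilon)$. If $s$ is close enough to $1$, the bounds on $c_1$ and $c_2$ give \eqref{eq:quad} for $|\lambda|\ge\lambda_0(\varepsilon)$ as well.

We claim that there is a probability measure $p$ on the unit circle with
\[
c_1=2\ell\sigma\int\zeta\,dp,\qquad c_2=\sigma^2\int\zeta^2\,dp.
\]
For $\ell=0$ this is clear. For $\ell>0$ the prescribed moments define a real linear functional on trigonometric polynomials of degree at most two. The left side of \eqref{eq:quad} is its value at $(\ell+2\sigma\Re(\lambda\zeta))^2$. By homogeneity and continuity, the functional is nonnegative on all squares of real trigonometric polynomials of degree at most one. The claim follows from the Carath\'eodory--Toeplitz theorem. Therefore
\[
T(k\mu)=\int P_s(\sigma k\zeta)\,dp(\zeta)+O(\ell^2k^2+k^3).
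\]
By \eqref{eq:grow}, this point lies in $\RR(s,(\Sigma+\varepsilon)k)$ when $k$ and $\ell$ are small. It remains to apply $(*)$.
\end{proof}

\begin{proof}[Proof of the first inclusion in Theorem \ref{th:sharp}]
The computation below is modelled on \cite{McM}. Choose $\nu$ and $d$ as in (C) so that $\sigma=\sigma^2(S\nu)^{1/2}>\Sigma-\varepsilon/2$. Lift $\nu$ by $\zeta=e^{2\pi iz}$ to a coefficient $\nu_1$ supported in $\HH$. Put $\mu=\nu_1+\nu_1^*$ and $f_\lambda=f^{\lambda\mu}$ for $|\lambda|\le1/2$. Then $f_\lambda(z+1)=f_\lambda(z)+1$, and $F_\lambda(z)=f_\lambda(d\cdot f_\lambda^{-1}(z))$ is conformal in a uniform neighbourhood of $f_\lambda(\R)$.

By Koebe's theorem and H\"older continuity, there is $\beta>0$ such that uniformly
\[
\Lambda_{\lambda\mu}(d\cdot x,d\cdot t)-\Lambda_{\lambda\mu}(x,t)=\psi_\lambda(x)+O(t^\beta),\qquad
\psi_\lambda=\log\frac{F_\lambda'\circ f_\lambda}d.
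\]
The function $\psi_\lambda=\lambda u_1+\lambda^2u_2+O(|\lambda|^3)$ is holomorphic in $\lambda$, real for real $\lambda$, and periodic and uniformly H\"older in $x$. Summation gives
\begin{equation}\label{eq:birk}
\Lambda_{\lambda\mu}(x,d^{-n})=-\sum_{j=0}^{n-1}\psi_\lambda(d^jx)+O(1).
\end{equation}
Let $m$ be an ergodic probability measure for multiplication by $d$ on $\R/\Z$. By Birkhoff's theorem,
\begin{equation}\label{eq:exp}
\stex_{f_\lambda}(x)=\Big\{1+\frac1{\log d}\int\psi_\lambda\,dm\Big\}\qquad\text{for $m$-almost every }x.
\end{equation}

Write $\Lambda_{\lambda\mu}=\lambda b_1+\lambda^2b_2+\cdots$. Periodicity gives $\int_0^1\exp\Lambda_{\lambda\mu}(x,t)\,dx=1$, so $\int_0^1b_1\,dx=0$ and $\int_0^1(b_2+b_1^2/2)\,dx=0$. Comparing coefficients in \eqref{eq:birk}, we get
\[
\int_0^1u_1\,dx=0,\qquad\int_0^1u_2\,dx=\frac V2,\qquad
V=\lim_{n\to\infty}\frac1n\int_0^1\Big(\sum_{j=0}^{n-1}u_1(d^jx)\Big)^2dx.
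\]
To compute $V$, let $v=\partial_\lambda f^{\lambda\nu_1}|_{\lambda=0}$. Up to an additive constant, $v(z)=(\mathcal C\nu(\zeta)-\mathcal C\nu(0))/(2\pi i\zeta)$, where $\mathcal C$ is the Cauchy transform. So in the lower half-plane $v'(z)=S\nu(\zeta)+O(1)$, and $v'$ is a Bloch function there. It follows that
\[
b_1(x,t)=2\Re\frac{v(x+t)-v(x)}t=2\Re S\nu\big(e^{2\pi i(x-it)}\big)+O(1).
\]
Since $(S\nu)^2$ has mean zero on the circles $|\zeta|=R>1$, we obtain $V=2\sigma^2\log d$.

Let $m_\theta$ be the equilibrium measure of the potential $\theta u_1$. We use the following standard facts \cite{PU}. The measure $m_\theta$ is ergodic and tends weakly to Lebesgue measure $m_0$ as $\theta\to0$. The pressure $\mathcal P(\theta)=\log d+V\theta^2/2+\cdots$ is real analytic, and $\int u_1\,dm_\theta=\mathcal P'(\theta)$. Finally, $m_\theta$ vanishes on sets of dimension less than
\[
\frac{\mathcal P(\theta)-\theta\mathcal P'(\theta)}{\log d}=1-\sigma^2\theta^2+O(\theta^3).
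\]
For small $\ell>0$ choose $\theta=(1+o(1))\ell/\sigma$ so that this number exceeds $s$. For $\ell=0$ take $\theta=0$. In both cases $m_\theta$ vanishes on $\haus^s$-null sets. By \eqref{eq:exp}, for each $|\lambda|\le k$ the set $\YY(s,k)$ contains a point
\[
1+2\ell\sigma\lambda+\sigma^2\lambda^2+o(\ell k+k^2)=P_s(\sigma\lambda)+o(\ell k+k^2).
\]
Since $\YY(s,k)$ is closed and convex, \eqref{eq:grow} completes the proof.
\end{proof}

For Corollary \ref{co:rot} we also need an example with large distortion. In the rest of this section $c$ and $C$ denote absolute positive constants.

\begin{proposition}\label{pr:twist}
For every sufficiently large $N=2^n$ there is a quasiconformal map $\phi$ with $K\le CN^2$ that has a rate of rotation at least $cN$ at almost every point of $J=[-3,3]$.
\end{proposition}

\begin{proof}
We twist once in each of about $N$ nested rings that meet $\R$ in a very small set, and then iterate.

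\emph{The rings.} Consider the self-similar Cantor set in $[1,2]$ with two branches of ratio $1/32$. Its $n$th stage consists of $N$ intervals of length $N^{-5}$. Let $u:\R\to[0,1]$ be the continuous function that increases linearly by $1/N$ on each of them and is locally constant elsewhere. It is $\frac15$-H\"older, uniformly in $N$. Put
\[
v(z)=\frac12\int_{-1}^1u\big(|z|+ty/10\big)\,dt.
\]
Then $v=0$ for $|z|\le1/2$ and $v=1$ outside $B=B(0,3)$. Also $|\nabla v|\le2\,\partial v/\partial|z|$ and $|\nabla v|\le C|y|^{-4/5}$. Multiplying these bounds and integrating in polar coordinates, we get $\int|\nabla v|^2dA\le C$.

As $v$ is monotone along rays, the sets $A_m=\{m-1<Nv<m\}$, $1\le m\le N$, are disjoint ring domains surrounding $(-1,1)$. Each is symmetric about $\R$ and meets $\R$ in two intervals of length $N^{-5}$. The capacity of $A_m$ is at most $N^2\int_{A_m}|\nabla v|^2dA$, so at least $N/2$ of the rings have capacity at most $CN$. With $M=c/N$, each of these is conformally equivalent to a cylinder $\{-M<\Re w<M_m\}/2\pi i\Z$ with $M_m\ge2M$. By symmetry we may assume that the two real intervals correspond to $\Im w\in\pi\Z$.

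\emph{The twists.} Write $w=\xi+i\eta$ and $\gamma=2\pi/M$. For $0\le\xi\le M$ and $|\eta|\le\pi/2$ put
\[
\psi(w)=\sgn(\eta)\min\Big\{\gamma|\eta|,\ \tfrac1{10}\min(\xi,M-\xi)\cos\eta\Big\},
\]
and extend $\psi$ with period $\pi$ in $\eta$. Let $G(w)=w+i\gamma\xi-\psi(w)$ for $0\le\xi\le M$. Let $G(w)=w$ for $\xi\le0$ and $G(w)=w+2\pi i$ for $\xi\ge M$.

Where the first term of the minimum is the smaller one, $G$ is conformal with derivative $1+i\gamma$. In the rest of the strip, $|DG|\le C\gamma$ and the Jacobian is
\[
1-\psi_\xi+\gamma\psi_\eta\ge1-\tfrac1{10}-\tfrac\pi{10}>\tfrac12.
\]
Thus $G$ is $CN^2$-quasiregular. It lies at bounded distance from the identity, so it is a homeomorphism. Transplant $G$ to each selected ring and use the identity elsewhere. We obtain a $K$-quasiconformal map $g$, with $K\le CN^2$, that equals the identity outside $B$.

Let $F\subset\R$ be the union of the segments corresponding to $0\le\xi\le M$. Let $Z$ consist of their endpoints and those of all the intervals of $A_m\cap\R$. For $x\in J$, let $\delta(x)\le1$ be the largest radius such that $g$ is conformal in $B(x,\delta(x))$, and consider the disk $B(x,\frac12\dist(x,Z))$. If $x$ lies in no ring, this disk meets no ring, so $\delta(x)\ge\frac12\dist(x,Z)$. If $x\in A_m$, the disk lies in $A_m$, and Koebe's theorem gives $\delta(x)\ge cN^{-1}\dist(x,Z)$. Therefore
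\begin{equation}\label{eq:entropy}
\int_J\log\frac2\delta\,dx\le C,\qquad\int_F\log\frac2\delta\,dx\le CN^{-4}\log N.
\end{equation}

\emph{The iteration.} Let $J_j$ be the maximal dyadic subintervals of $J$ such that $g$ is conformal on $2B_j$, where $B_j$ is the open disk with diameter $J_j$. They cover almost all of $J$, and $|J_j|\ge\delta(x)/3$ for $x\in J_j$. Each $J_j$ is contained in $F$ or disjoint from it. Put $p_j=|J_j|/6$, and let $S_j$ be the similarity of $B$ onto $B_j$ with derivative $p_j$.

Let $g_0$ be the identity. Define $g_{m+1}=g\circ S_j\circ g_m\circ S_j^{-1}$ on each $B_j$, and $g_{m+1}=g$ elsewhere. Since $g$ is conformal on the disks $B_j$, all these maps are $K$-quasiconformal. Successive modifications take place in disks of diameter tending to zero, so the maps converge to a $K$-quasiconformal $\phi$. It satisfies $\phi\circ S_j=g\circ S_j\circ\phi$ on $\overline B$.

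For a homeomorphism $f$ of $\C$ equal to the identity outside $B$, let $L_f(z,z')$ be the continuous branch of $\log\frac{f(z)-f(z')}{z-z'}$ on $\{z\ne z'\}$ that vanishes when $z,z'\notin B$. Let $\beta_j$ be the limit of $L_g$ as both points tend to the center of $B_j$. These logarithms add under composition, so Koebe's theorem gives
\begin{equation}\label{eq:cocycle}
|L_\phi(S_jz,S_jz')-L_\phi(z,z')-\beta_j|\le C,\qquad z,z'\in\overline B.
\end{equation}

If $J_j$ misses $F$, then $\beta_j$ is $-2\pi i$ times the number of twists surrounding $J_j$. This number is at least $N/2$ when $J_j$ meets $(-1,1)$. If $J_j\subset F$, we use the bound
\[
|L_g(z,z')|\le(K+1)\log\frac{12}{|z-z'|},\qquad z,z'\in\overline B.
\]
It follows from the Schwarz lemma, because $\log\frac{12}{|z-z'|}-L_g(z,z')$ keeps a nonnegative real part along the holomorphic motion of principal solutions through $g$. Hence $|\beta_j|\le CN^2\log(2/p_j)$. By \eqref{eq:entropy} we now have $\sum p_j|\beta_j|<\infty$ and
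\[
\log2\le\sum p_j\log\frac1{p_j}\le C,\qquad
\Big|\Re\sum p_j\beta_j\Big|\le C,\qquad
\Im\sum p_j\beta_j\le-\frac{\pi N}3+C.
\]

Almost every $x\in J$ lies in a nested sequence of intervals $S_{j_1}\cdots S_{j_m}J$. Under normalized Lebesgue measure the indices are independent with distribution $(p_j)$. Iterate \eqref{eq:cocycle} at the endpoints of these intervals, and apply the strong law of large numbers together with \eqref{eq:qs}. For large $N$ we find that, for almost every $x\in J$, the set $\stex_\phi(x)$ contains a point $\tau$ with $0<\Re\tau\le C$ and $\Im\tau\ge cN$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:rot}]
The sectors $\{|\Im\tau|\le\Gamma\Re\tau\}$ are closed and convex. So $\Gamma(k)$ is the maximum of $|\Im\tau|/\Re\tau$ on $\YY(1,k)$. On $\RR(1,r)$ this maximum equals $r^2/\sqrt{1-r^4}$. The upper bound and the asymptotic formula therefore follow from Theorems \ref{th:main} and \ref{th:sharp}. Proposition \ref{pr:twist} gives $\Gamma(k)\ge c\sqrt K$ for large $K$. Since $\Gamma$ is nondecreasing, the lower bound holds for all $k$.
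\end{proof}

\section{Further comments and discussion}\label{se:comments}

We have not determined $\YY(s,k)$ exactly for fixed $k$ and $s>0$. Theorem \ref{th:main} shows that it is then strictly smaller than $\RR(s,k)$. By Theorem \ref{th:sharp}, an exact formula would have to yield the value of $\Sigma^2$, which is unknown. For $0<s<1$ our number $k'$ comes from compactness and is not explicit.

Proposition \ref{pr:area} shows that the image of $[0,1]\times[-r,r]$ under a $K$-quasiconformal map has area $O(r^a)$ for some $a>2/(K+K^{-1})$. The radial stretching $z|z|^{1/K-1}$ shows that $a$ cannot exceed $2/K$, so this exponent is asymptotically sharp as $K\to\infty$. For general sets of area $r$, the sharp exponent is $1/K$ by \cite{Astala}.

Finally, it was suggested in \cite{HPS} that effective bounds for $0<s<1$ would require detailed information on the multifractal spectra of harmonic measure. There has been major recent progress on those spectra; see \cite{BIPS} and the references there. The inclusion $\stex_\phi(x)\subset\RR(s,k)$ does not use it. The only input beyond the basic theory is the area estimate, applied at all parameters of the holomorphic motion at once.

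\end{document}
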